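\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bOmega}{\overline{\Omega}}
\newcommand{\hOmega}{\widehat{\Omega}}
\renewcommand{\epsilon}{\varepsilon}

\title{Boustrophedons, fences and the zeros of the zig-zag Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the zig-zag Eulerian polynomials, which refine the Euler up/down numbers by descents, have only simple negative zeros. This settles the conjecture of Neggers for zig-zag posets, a problem raised by Petersen and Zhuang. We reach the same conclusion for every sufficiently large fence on $n$ elements whose chains have at most $n^{1/100}$ elements, hence for almost all fences. Both proofs use a boustrophedon with rows of fixed length. We diagonalize it in the first case and continue it to complex row lengths in the second.
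\end{abstract}

\section{Introduction}

This paper locates the zeros of some descent polynomials of posets. The most familiar of them refine the Euler numbers and can also be read on cyclic orders.

Label the elements of a finite poset $P$ by $[n]=\{1,\ldots,n\}$, increasingly along the order, so that linear extensions become permutations. The polynomial $W_P(z)$ which counts these permutations by descents does not depend on the labelling. Neggers~\cite{N78} conjectured that its zeros are all real, and Stanley extended the conjecture to arbitrary labellings. It holds for several families, including Ferrers posets~\cite{B89} and series-parallel posets~\cite{W92}, but not in general. Br\"and\'en~\cite{B04a} refuted Stanley's version with a poset whose Hasse diagram is a path, and Stembridge~\cite{S07} refuted the version of Neggers.

The zig-zag poset, whose linear extensions are counted by the Euler numbers, has remained undecided. Its polynomial is symmetric and unimodal by the theorem of Reiner and Welker~\cite{RW05} on graded posets (see also~\cite{CZ16}), and $\gamma$-nonnegative by a theorem of Br\"and\'en~\cite{B04b}. Coons and Sullivant~\cite{CS23} interpreted its coefficients on alternating permutations. Petersen and Zhuang~\cite{PZ25} studied it systematically under the name \emph{zig-zag Eulerian polynomial} and raised the problem of its real-rootedness. Recent work on general fences~\cite{FMP25,H26,K26} establishes the positivity of the coefficients of their order polynomials, which does not control the zeros of $W_P$.

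\begin{definition}
Let $n\geq2$ and $w=\epsilon_1\cdots\epsilon_{n-1}\in\{+,-\}^{n-1}$.
\begin{itemize}
\item The \emph{fence} $\calF_w$ is the poset on $[n]$ in which $j+1$ covers $j$ when $\epsilon_j=+$, and $j$ covers $j+1$ when $\epsilon_j=-$. We write $W_w$ for $W_{\calF_w}$.
\item The \emph{height} $h$ of $\calF_w$ is the number of elements in a longest chain. Thus the longest run of equal letters in $w$ has length $h-1$.
\item The \emph{zig-zag} is the fence of the alternating word $+-+-\cdots$. Its polynomial is denoted by $W_n$.
\end{itemize}
\end{definition}

For instance, the zig-zag on four elements has five linear extensions and $W_4=1+3z+z^2$.

We show that $W_n$ is real-rooted for every $n$, and that $W_w$ is real-rooted whenever $n$ is large and $h\leq n^{1/100}$. To our knowledge both statements are new. We use a recursion resembling the one by which Ramassamy~\cite{R18} counts extensions of partial cyclic orders. There, points are inserted on a circle one at a time and only the contents of the last arcs are recorded, so that the refined counts evolve by partial sums, as in the boustrophedon. Our recursion takes partial sums over a fixed number $m$ of positions, and we study its dependence on $m$.

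\subsection*{Outline of the paper}

Section~\ref{sec:zigzag} states the result for the zig-zag and its consequence for cyclic orders. Section~\ref{sec:fences} introduces the boustrophedon of fixed width and states the results for general fences. The proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:conjecture} discusses fences with long chains, which we do not treat.

\section{Zeros of $W_n$ and relation with cyclic orders}
\label{sec:zigzag}

\subsection{Order polynomials}

Let $\Omega_w(m)$ be the number of weakly order-preserving maps $\calF_w\to[m]$, and $\bOmega_w(m)$ the number of strictly order-preserving ones. For the zig-zag we write $\Omega_n$. Throughout the paper, $N=n+1$. We use the following classical facts~\cite[Sections 3.15 and 4.2]{S12}. The function $\Omega_w$ is a polynomial of degree $n$ with $\Omega_w(0)=0$ and $\Omega_w(-m)=(-1)^n\bOmega_w(m)$. The polynomial $W_w$ has degree $n-h$, and
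\begin{equation}
\label{eq:series}
\frac{zW_w(z)}{(1-z)^N}=
\begin{cases}
\displaystyle\sum_{m\geq1}\Omega_w(m)z^m &\text{if } |z|<1,\\[3mm]
\displaystyle(-1)^N\sum_{m\geq h}\bOmega_w(m)z^{-m} &\text{if } |z|>1.
\end{cases}
\end{equation}

\subsection{The zig-zag Eulerian polynomials}

\begin{theorem}
\label{thm:zigzag}
For every $n\geq2$, the polynomial $W_n$ has $n-2$ distinct negative zeros.
\end{theorem}

The proof is given in Section~\ref{sec:proof1}. The first cases appear in Table~\ref{tab:first}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|l|l|}
\hline
$n$ & coefficients of $W_n$ & $\Gamma_n(y)$\\
\hline
3 & $1,1$ & $1$\\
4 & $1,3,1$ & $1+y$\\
5 & $1,7,7,1$ & $1+4y$\\
6 & $1,14,31,14,1$ & $1+10y+5y^2$\\
7 & $1,26,109,109,26,1$ & $1+21y+36y^2$\\
8 & $1,46,334,623,334,46,1$ & $1+40y+159y^2+45y^3$\\
9 & $1,79,937,2951,2951,937,79,1$ & $1+72y+556y^2+528y^3$\\
\hline
\end{tabular}
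\caption{The polynomials $W_n(z)=(1+z)^{n-2}\,\Gamma_n\big(z/(1+z)^2\big)$ for $3\leq n\leq9$.}
\label{tab:first}
\end{table}

Newton's inequalities give a strengthening of unimodality.

\begin{corollary}
The sequence $\binom{n-2}{k}^{-1}[z^k]W_n$, $0\leq k\leq n-2$, is log-concave.
\end{corollary}

Consider now the total cyclic orders on $\{0,\ldots,n\}$ which contain every triple $(i,i+1,i+2)$. They are counted by the $n$-th Euler number~\cite{R18}. Read each of them as a word starting from $0$. Ayyer, Josuat-Verg\`es and Ramassamy~\cite{AJR20} proved that the descent polynomial of these words is the $h^*$-polynomial of the polytope $\{x\in[0,1]^n : x_i+x_{i+1}\leq1\}$. The $(m-1)$-th dilate of this polytope has $\Omega_n(m)$ lattice points (see Subsection~\ref{subsec:boustrophedon}), so that polynomial is $W_n$.

\begin{corollary}
The descent polynomial of the total cyclic orders on $\{0,\ldots,n\}$ containing all the triples $(i,i+1,i+2)$ has only simple negative zeros.
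\end{corollary}

\section{Zeros of $W_w$ and boustrophedons of fixed width}
\label{sec:fences}

\subsection{Boustrophedons}
\label{subsec:boustrophedon}

Place points $0,\ldots,n$ on a circle with $m$ positions, coincidences being allowed, and let $x_i\in\{0,\ldots,m-1\}$ be the length of the arc from $i-1$ to $i$. Three consecutive points are met within less than one turn when $x_i+x_{i+1}\leq m-1$. Replacing $x_i$ by $m-1-x_i$ for even $i$ turns these conditions into $x_1\leq x_2\geq x_3\leq\cdots$. Hence $\Omega_n(m)$ counts, up to rotation, the placements satisfying all of them.

As in~\cite{R18}, we refine the count by the last arc. For an arbitrary word $w$, let $f_j(a)$ be the number of order-preserving maps from the first $j$ elements of $\calF_w$ to $\{0,\ldots,m-1\}$ which send $j$ to $a$. Then $f_1=1$, $\Omega_w(m)=\sum_af_n(a)$ and
\begin{equation}
\label{eq:boustrophedon}
f_{j+1}(a)=
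\begin{cases}
\sum_{a'\leq a}f_j(a') &\text{if } \epsilon_j=+,\\
\sum_{a'\geq a}f_j(a') &\text{if } \epsilon_j=-.
\end{cases}
\end{equation}
We call this array the \emph{boustrophedon of width $m$}. For $w=+-+$ and $m=3$, its rows are $(1,1,1)$, $(1,2,3)$, $(6,5,3)$ and $(6,11,14)$, so $\Omega_4(3)=31$.

\subsection{Fences without long chains}

The recursion~\eqref{eq:boustrophedon} can be continued to complex $m$. This confines the zeros of the order polynomial to a disc which does not depend on $n$.

\begin{theorem}
\label{thm:disc}
Every complex zero $s$ of $\Omega_w$ satisfies $|s|<7h^3$.
\end{theorem}

The values of an order polynomial form a log-concave sequence~\cite{B89}, and a strict version was given in~\cite{CPP23}. We need a gain which is exponential in $n$.

\begin{theorem}
\label{thm:logconcave}
Suppose that $A=\Omega_w$ and $m\geq1$, or that $A=\bOmega_w$ and $m\geq h$. Then
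\[
A(m-1)A(m+1)\leq\left(1-m^{-6}\right)^{\lfloor n/(4h)\rfloor}A(m)^2.
\]
\end{theorem}

These two estimates lead to our second main result.

\begin{theorem}
\label{thm:fences}
There is an absolute constant $n_0$ such that, whenever $n\geq n_0$ and $h\leq n^{1/100}$, the polynomial $W_w$ has $n-h$ distinct negative zeros.
\end{theorem}

The three theorems are proved in Section~\ref{sec:proof2}. The proportion of words of length $n-1$ containing a run of length $r$ is at most $n2^{1-r}$, whence the following.

\begin{corollary}
The proportion of words $w\in\{+,-\}^{n-1}$ for which $W_w$ is real-rooted tends to $1$. For each fixed height, only finitely many fences can violate the conjecture of Neggers.
\end{corollary}

\begin{remark}
The polynomials $W_w$ are the $h^*$-polynomials of the base polytopes of snake matroids~\cite{KMR18}. Ferroni~\cite{F22} conjectured that all matroid base polytopes have real-rooted $h^*$-polynomials, and Fu~\cite{Fu26} recently disproved this with theta graphs. Theorem~\ref{thm:fences} shows that the conjecture holds for almost all snakes.
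\end{remark}

\section{Proof of Theorem~\ref{thm:zigzag}}
\label{sec:proof1}

\subsection{Proof idea}

In this subsection $w$ is arbitrary. For real $\sigma$, let $G(\sigma)$ be the value of~\eqref{eq:series} at $z=-e^{-\sigma}$. We call $\sigma$ a \emph{test point of index $\ell$} if $(-1)^\ell G(\sigma)>0$. If we exhibit test points of indices $1,2,\ldots,N-h$ in decreasing order, then $W_w$ changes sign $n-h$ times on the negative axis, and all its zeros are simple and negative.

We use two kinds of test points. When $|\sigma|$ is larger than about $\sqrt n$, one term dominates the series~\eqref{eq:series}, as in Hutchinson's criterion~\cite{H23}. When $|\sigma|$ is smaller, the two poles $\pm\pi i$ dominate the partial fraction expansion of $G$, much as in the argument of Rankin and Swinnerton-Dyer for Eisenstein series~\cite{RS70}. The work consists in showing that the two ranges meet. The first kind is supplied by the next lemma.

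\begin{lemma}
\label{lem:dominant}
Suppose that $A=\Omega_w$ and $\ell\geq1$, or that $A=\bOmega_w$ and $\ell\geq h$. Set
\[
\tau_\ell(A)=\log\frac{2A(\ell+1)}{A(\ell)}.
\]
These numbers are positive and nonincreasing in $\ell$. Assume that
\begin{equation}
\label{eq:hutchinson}
A(\ell)^2>4A(\ell-1)A(\ell+1).
\end{equation}
Then in the first case $\tau_\ell(A)$ is a test point of index $\ell$, and in the second case $-\tau_\ell(A)$ is a test point of index $N-\ell$.
\end{lemma}

\begin{proof}
The sequence $A(m)$ is nondecreasing. It is log-concave by Theorem~\ref{thm:logconcave}, whose proof does not use this section. This gives the first claim.

Put $u_m=A(m)e^{-m\tau_\ell(A)}$. Then $u_{\ell+1}=u_\ell/2$, and $u_{\ell-1}<u_\ell/2$ by~\eqref{eq:hutchinson}. By log-concavity, $u_m$ decreases as $m$ moves away from $\ell$. Hence
\[
(-1)^\ell\sum_m(-1)^mu_m\geq u_\ell-u_{\ell-1}-u_{\ell+1}>0,
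\]
and we conclude by~\eqref{eq:series}.
\end{proof}

\subsection{Diagonalization of the boustrophedon}

For the rest of this section $w$ is alternating. We set
\[
S(\theta)=\frac{\theta/2}{\sin(\theta/2)},\qquad
\phi(\theta)=\frac{\cos^2(\theta/2)}{(2\sin(\theta/2))^N}=\sum_{i\geq0}c_i\,\theta^{2i-N},
\]
so that $c_0=1$. The product formula for the sine gives
\begin{equation}
\label{eq:logS}
\log S(\theta)=\sum_{k\geq1}\frac{\zeta(2k)}{k}\left(\frac{\theta}{2\pi}\right)^{2k}.
\end{equation}
For $k\geq0$, put
\[
\beta_k=\sum_{j\geq0}\left(\frac{(-1)^j}{2j+1}\right)^{k+1},\qquad \kappa_k=2\left(\frac2\pi\right)^{k+1}\beta_k.
\]
The spectrum used below is classical (see the survey in~\cite{PZ25}, and~\cite{E03} for its continuous limit).

\begin{lemma}
\label{lem:spectral}
Let $n\geq2$, $m\geq1$, $\mu=m+\frac12$ and $\theta_j=(2j-1)\pi/(2\mu)$. Then
\begin{align}
\Omega_n(m)&=\frac2\mu\sum_{j=1}^m(-1)^{(j-1)N}\phi(\theta_j)\label{eq:spectral}\\
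&=\sum_{0\leq2i\leq n}c_i\,\kappa_{n-2i}\,\mu^{n-2i}.\label{eq:polynomial}
\end{align}
Moreover $|c_i|\leq(N/19)^i/i!$ whenever $2i\leq n$.
\end{lemma}

\begin{proof}
After reversing every other row, each step of~\eqref{eq:boustrophedon} is the symmetric matrix $T=(\mathbf 1_{a+b\leq m+1})_{1\leq a,b\leq m}$. Its first column consists of ones, so $\Omega_n(m)=(T^N)_{1,1}$. From the identity
\[
\sum_{b=1}^k\cos\big((b-\tfrac12)\theta\big)=\frac{\sin k\theta}{2\sin(\theta/2)}
\]
we see that, for $1\leq j\leq m$, the vector $(\cos((a-\frac12)\theta_j))_a$ is an eigenvector with eigenvalue $(-1)^{j-1}/(2\sin(\theta_j/2))$. Its squared norm is $\mu/2$, and these $m$ eigenvalues are distinct. This proves~\eqref{eq:spectral}.

We have $\phi(\theta+2\pi)=(-1)^N\phi(\theta)$, and $\phi$ tends to $0$ as $|\mathrm{Im}\,\theta|\to\infty$. So $\phi$ is the sum of its principal parts:
\[
\phi(\theta)=\sum_{0\leq2i\leq n}c_i\sum_{p\in\Z}(-1)^{pN}(\theta+2\pi p)^{2i-N},
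\]
with symmetric summation in $p$. As a function of $j\in\Z$, the summand of~\eqref{eq:spectral} has period $2m+1$, is invariant under $j\mapsto1-j$ and vanishes at $j=m+1$. The sum in~\eqref{eq:spectral} is therefore half the sum over a period. Inserting the expansion of $\phi$ gives
\[
\Omega_n(m)=\frac1\mu\sum_{0\leq2i\leq n}c_i\sum_{j\in\Z}(-1)^{(j-1)N}\theta_j^{2i-N},
\]
which is~\eqref{eq:polynomial}.

For the bound, write $S^N=\sum_id_i\theta^{2i}$ and $F=(2\sin(\theta/2))^{1-n}$. Differentiation gives
\[
n(n-1)\,\phi=F''-\tfrac{n-1}4F,\qquad n(n-1)\,\theta^{-N}S^N=F''+\tfrac{(n-1)^2}4F.
\]
The negative powers of $\theta$ have nonnegative coefficients in $F$ and in $F''$, so $|c_i|\leq d_i$ for $2i\leq n$. By~\eqref{eq:logS},
\[
i\,d_i=N\sum_{k=1}^i\zeta(2k)(2\pi)^{-2k}d_{i-k}.
\]
Assume that $d_j\leq(N/19)^j/j!$ for $j<i$. Since $(i-1)!/(i-k)!\leq(N/2)^{k-1}$ and $19/(8\pi^2)<1/4$, we get
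\[
d_i\leq\frac{(N/19)^i}{i!}\cdot\frac{19}{4\pi^2}\left(\zeta(2)+\frac{\zeta(4)}3\right).
\]
The last factor is less than $0.97$, which completes the induction.
\end{proof}

Since $\sum_{m\geq0}(-1)^me^{-(m+1/2)\sigma}=1/(2\cosh(\sigma/2))$ for $\sigma>0$, formula~\eqref{eq:polynomial} and analytic continuation give, for all real $\sigma$,
\begin{equation}
\label{eq:Gexpansion}
e^{-\sigma/2}G(\sigma)=\sum_{0\leq2i\leq n}c_i\,\kappa_{n-2i}\,g_{n-2i}(\sigma),\qquad g_k=\left(-\frac{d}{d\sigma}\right)^k\frac1{2\cosh(\sigma/2)}.
\end{equation}
This function has the parity of $n$. Hence the opposite of a test point of index $\ell$ is a test point of index $n-\ell$.

\subsection{Construction of the test points}

The cases $n\leq9$ follow from Table~\ref{tab:first} and $W_2=1$. Indeed, the two quadratics $\Gamma_6$ and $\Gamma_7$ have positive discriminant. The cubics $\Gamma_8$ and $\Gamma_9$ take the signs $+,-,+,-$ at $0,-\frac1{10},-\frac12,-\infty$. Each negative zero of $\Gamma_n$ yields two negative zeros of $W_n$ different from $-1$, and $-1$ is a further zero when $n$ is odd.

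Now let $n\geq10$, and let $L\geq2$ be the largest integer such that $\frac32(L+\frac12)^2\leq n$. Note that $L+1\leq n/2$. Write $\tau_\ell=\tau_\ell(\Omega_n)$ and
\[
\sigma_\ell=\pi\cot\frac{(\ell+\frac12)\pi}{N}.
\]

\begin{lemma}
\label{lem:outer}
Inequality~\eqref{eq:hutchinson} holds for $A=\Omega_n$ and $1\leq\ell\leq L$. Moreover $\tau_L>\sigma_{L+1}$.
\end{lemma}

\begin{lemma}
\label{lem:inner}
For $L<\ell\leq n/2$, the number $\sigma_\ell$ is a test point of index $\ell$.
\end{lemma}

Since $\sigma_{n-\ell}=-\sigma_\ell$, these two lemmas and Lemma~\ref{lem:dominant} show that
\[
\tau_1,\ldots,\tau_L,\ \sigma_{L+1},\ldots,\sigma_{n-L-1},\ -\tau_L,\ldots,-\tau_1
\]
are test points of indices $1,\ldots,n-1$ in decreasing order. As $h=2$, Theorem~\ref{thm:zigzag} follows.

\subsection{Proof of Lemma~\ref{lem:outer}}

In~\eqref{eq:spectral}, the ratio of the $j$-th term to the first has absolute value at most $(\pi/(4j-2))^N$. For $N\geq11$, the sum of these bounds over $j\geq2$ is less than $0.0009$. Put $\psi(\mu)=\log S(\pi/(2\mu))$. For some constant $C$ independent of $m$, we obtain
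\begin{equation}
\label{eq:logOmega}
\left|\log\Omega_n(m)-C-n\log\mu-2\log\cos\frac{\pi}{4\mu}-N\psi(\mu)\right|<0.001.
\end{equation}
The function $\log\cos(\pi/(4\mu))$ is increasing and concave for $\mu\geq3/2$.

Let $D(\mu)=\psi(\mu-1)-2\psi(\mu)+\psi(\mu+1)$. By~\eqref{eq:logS}, $\psi$ is a series in $\mu^{-2}$ with positive coefficients and no constant term. So $\mu^4D(\mu)$ is a series in $1/\mu$ with nonnegative coefficients, and it decreases with $\mu$. Since $D(5/2)=0.02151\ldots$, we have $D(\mu)\leq0.85\,\mu^{-4}$ for $\mu\geq5/2$.

Inequality~\eqref{eq:hutchinson} is trivial for $\ell=1$. Let $2\leq\ell\leq L$ and $\mu=\ell+\frac12$. Using $N\leq1.1\,n$, $\mu\geq5/2$ and $n\geq\frac32\mu^2$, we get
\begin{align*}
\log\frac{\Omega_n(\ell)^2}{\Omega_n(\ell-1)\Omega_n(\ell+1)}
&\geq n\left(\frac1{\mu^2}+\frac1{2\mu^4}\right)-\frac{0.85\,N}{\mu^4}-0.004\\
&\geq0.93\,\frac n{\mu^2}-0.004\geq1.391>\log4.
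\end{align*}

Finally take $\mu=L+\frac12$. By~\eqref{eq:logS}, $0<\psi(\mu)\leq0.11\,\mu^{-2}\leq\frac12(\mu+1)^{-2}$. Hence $\log(1+1/\mu)-\psi(\mu)\geq1/(\mu+1)$, and~\eqref{eq:logOmega} gives
\[
\tau_L\geq\frac N{\mu+1}+\log2-\log\Big(1+\frac1\mu\Big)-0.002>\frac N{\mu+1}>\sigma_{L+1}.
\]
The last step uses $\cot x<1/x$. \qed

\subsection{Proof of Lemma~\ref{lem:inner}}

Put $\sigma=\sigma_\ell$, $\mu=\ell+\frac12$, $\varphi=\pi\mu/N\leq\pi/2$ and $\omega_j=\sigma+(2j+1)\pi i$. Then $\arg\omega_0=\varphi$ and $Y:=|\omega_0|^2=\pi^2/\sin^2\varphi$.

We first bound $Y$. The function $1/\sin^2x-1/x^2$ increases on $(0,\pi/2]$, so $Y\leq N^2/\mu^2+6$. For $10\leq n\leq18$ we use $\mu\geq7/2$, and for $n\geq19$ we use $\mu^2>2n/3$. In both cases
\begin{equation}
\label{eq:Y}
Y\leq1.9\,N.
\end{equation}

The partial fraction expansion of the hyperbolic secant gives
\[
g_k(\sigma)=-2\,k!\sum_{j\geq0}(-1)^j\,\mathrm{Im}\,\omega_j^{-k-1}.
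\]
We have $|\omega_j|^2=Y+4\pi^2j(j+1)$. For $k\geq1$, Bernoulli's inequality and~\eqref{eq:Y} yield
\[
\sum_{j\geq1}\left|\frac{\omega_0}{\omega_j}\right|^{k+1}\leq\sum_{j\geq1}\frac{Y}{2\pi^2(k+1)j(j+1)}\leq\frac{N}{10(k+1)}.
\]
Consequently
\[
|g_k(\sigma)|\leq\frac{2\,k!}{|\omega_0|^{k+1}}\left(1+\frac N{10(k+1)}\right).
\]
This bound also holds for $k=0$, because $16\cosh^2(\sigma/2)\geq\sigma^2+\pi^2$. For $k=n$ we keep the term $j=0$. Since $\sin N\varphi=(-1)^\ell$, we get $(-1)^\ell g_n(\sigma)\geq0.9\cdot2\,n!\,|\omega_0|^{-N}$.

Insert these estimates and the bound on $c_i$ in~\eqref{eq:Gexpansion}, and divide by $2\,n!\,\kappa_n|\omega_0|^{-N}$. It remains to show that
\begin{equation}
\label{eq:goal}
\sum_{1\leq i\leq n/2}\frac{\beta_{n-2i}}{\beta_n}\,X^iB_i(n)\left(1+\frac N{10(N-2i)}\right)<0.9,
\end{equation}
where
\[
X=\frac{\pi^2NY}{76\,n(n-1)},\qquad B_i(n)=\frac1{i!}\prod_{j=0}^{i-1}\frac{n(n-1)}{(n-2j)(n-1-2j)}.
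\]
By~\eqref{eq:Y} and $n\geq10$, we have $X<1/3$. The ratio $\beta_{n-2i}/\beta_n$ is at most $1.02$ when $n-2i\geq2$, and it is always at most $1.24$. Both $B_i(n)$ and $N/(N-2i)$ are nonincreasing in $n\geq2i$.

For $i\leq4$ we evaluate them at $n=10$, where $B_1=1$, $B_2=B_3<0.81$ and $B_4<1.51$. The first four terms of~\eqref{eq:goal} are thus at most $0.39$, $0.11$, $0.04$ and $0.03$.

For $i\geq5$ we evaluate them at $n=2i$. This gives $N/(N-2i)\leq2i+1$ and, by Stirling's lower bound,
\[
B_i(n)\leq\frac{(2i(2i-1))^i}{i!\,(2i)!}\leq\frac{e^{2i-1/2}}{i!\sqrt{4\pi i}}<16,
\]
the third expression being largest at $i=6$. These terms contribute at most
\[
1.24\cdot16\sum_{i\geq5}3^{-i}\left(1+\frac{2i+1}{10}\right)<0.27.
\]
The total is at most $0.84$, which proves~\eqref{eq:goal}. \qed

\section{Proof of the results for general fences}
\label{sec:proof2}

\subsection{Proof of Theorem~\ref{thm:disc}}

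We first write the boustrophedon in a form which makes sense for complex $m$. Transfer operators in the Bernstein basis were applied to fences by Huang~\cite{H26}; see also~\cite{K26}. Let $b_a(v)=\binom{m-1}av^a(1-v)^{m-1-a}$. The identity
\begin{equation}
\label{eq:bernstein}
\sum_{a'\leq a}b_{a'}(v)=v\,b_a(v)+m\int_v^1b_a(x)\,dx
\end{equation}
holds because its last term is the probability of at most $a$ successes in $m$ trials with success probability $v$. For a complex number $\eta$, define polynomials $u_j$ on $[0,1]$ by $u_1=1$ and
\[
u_{j+1}(v)=
\begin{cases}
\int_0^vu_j+\eta\,v\,u_j(v) &\text{if } \epsilon_j=+,\\[1mm]
\int_v^1u_j+\eta\,(1-v)\,u_j(v) &\text{if } \epsilon_j=-.
\end{cases}
\]
For $\eta=1/m$, an induction using~\eqref{eq:boustrophedon}, \eqref{eq:bernstein} and the symmetry $v\mapsto1-v$ gives $f_j(a)=m^j\int_0^1b_au_j$. Summing over $a$, we get $\Omega_w(s)=s^n\int_0^1u_n$ with $\eta=1/s$. This holds for positive integers $s$, hence for all complex $s\neq0$. We must show that $\int_0^1u_n\neq0$ when $|\eta|\leq1/(7h^3)$.

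Let $p_j$ denote $u_j$ at $\eta=0$. It is positive on $(0,1)$, and we put $\rho_j=u_j/p_j$. Suppose that $\epsilon_j=+$, the other case being symmetric. Then $\rho_{j+1}=K_j\rho_j+\eta\lambda_j\rho_j$, where
\[
K_j\rho(v)=\frac{\int_0^vp_j\rho}{\int_0^vp_j},\qquad\lambda_j(v)=\frac{v\,p_j(v)}{\int_0^vp_j}.
\]
The operator $K_j$ is a Markov operator, that is, it takes averages.

Let $r\leq h-2$ be the number of consecutive letters $+$ immediately before $\epsilon_j$. Then $p_j(v)/v^r$ is nonincreasing. This is clear for $r=0$, and integration from $0$ passes from $r$ to $r+1$. It follows that
\begin{equation}
\label{eq:shape}
0\leq\lambda_j\leq r+1\leq h,\qquad\frac{\int_0^1(1-x)p_j(x)\,dx}{\int_0^1p_j}\geq\frac1{r+2}\geq\frac1h.
\end{equation}

Suppose moreover that $\epsilon_{j+1}=-$. Then $K_{j+1}K_j\rho(v)$ is the average of $\rho$ for the density proportional to $p_j(x)(1-\max(x,v))$. Since
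\[
(1-x)(1-v)\leq1-\max(x,v)\leq1-v,
\]
this density is at least $(1-x)p_j(x)/\int_0^1p_j$. The lower bound does not depend on $v$, and its mass is at least $\alpha:=1/h$ by~\eqref{eq:shape}.

Any $h$ consecutive letters of $w$ include a change of sign. So the product $K$ of the corresponding operators $K_j$ has the form $\alpha\Pi+(1-\alpha)K'$, where $K'$ is a Markov operator and $\Pi$ averages against a fixed probability measure.

Cut $w$ into blocks of $h$ letters, followed by a shorter block. We claim that at the start of each block, a suitable constant multiple $\rho$ of $\rho_j$ satisfies $\|\rho-1\|_\infty\leq\frac12$. This holds for $\rho_1=1$. A block maps $\rho$ to $K\rho+E$, where
\[
\|E\|_\infty\leq\tfrac32\left((1+|\eta|h)^h-1\right)\leq\frac\alpha4.
\]
For a full block, let $c=1+\alpha\Pi(\rho-1)$. Then $|c|\geq1-\alpha/2$ and
\[
\|K\rho+E-c\|_\infty\leq\frac{1-\alpha}2+\frac\alpha4\leq\frac{|c|}2,
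\]
which proves the claim. After the last block, a constant multiple of $\rho_n$ lies within $\frac12+\frac\alpha4<1$ of $1$, so it has positive real part. Thus $\int_0^1p_n\rho_n\neq0$. \qed

\subsection{Proof of Theorem~\ref{thm:logconcave}}

We use an exchange argument in the spirit of Daykin, Daykin and Paterson~\cite{DDP84}. Let $e=0$ if $A=\Omega_w$ and $e=1$ if $A=\bOmega_w$. Call an integer-valued map $f$ \emph{admissible} if $f(y)-f(x)\geq e$ whenever $y$ covers $x$. A pair $(f,g)$ of admissible maps is
\begin{itemize}
\item of \emph{type I} if $1\leq f\leq m$ and $0\leq g\leq m-1$;
\item of \emph{type II} if $0\leq f\leq m$ and $1\leq g\leq m-1$.
\end{itemize}
There are $A(m)^2$ pairs of type I and $A(m-1)A(m+1)$ pairs of type II. In both cases, $U=\max(f,g)$ and $V=\min(f,g)$ are admissible, with $1\leq U\leq m$ and $0\leq V\leq m-1$.

Fix such maps $U\geq V$. On the set where $U>V$, join $x$ to $y$ when $y$ covers $x$ and $V(y)-U(x)<e$. The admissible pairs with maximum $U$ and minimum $V$ are obtained by choosing, independently on each connected component, whether $f=U$ or $f=V$.

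Call a component \emph{high} if $U$ takes the value $m$ on it, \emph{low} if $V$ takes the value $0$ on it, and \emph{spanning} if it is both. Type I requires $f=U$ on high components and on low components. Type II requires $f=U$ on high components and $f=V$ on low components. So the two types are equinumerous if no component is spanning, and otherwise there is no pair of type II. For a uniformly random pair of type I, we conclude that
\begin{equation}
\label{eq:spanning}
\frac{A(m-1)A(m+1)}{A(m)^2}=\mathbb P(\text{no component is spanning}).
\end{equation}

This identity holds for any finite poset. For a chain of $c\geq1$ elements and parameter $m'$, the count $A(m')$ is $\binom{m'+c-1}c$ or $\binom{m'}c$. Provided that this count is nonzero, a spanning component exists with probability
\begin{equation}
\label{eq:chain}
\frac c{m'(m'+c-1)}\quad\text{or}\quad\frac c{m'(m'+1-c)},
\end{equation}
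and both are at least $1/m'^2$.

Return to the fence, and call its maximal and minimal elements peaks and valleys. Take two consecutive peaks. If one of the two chains joining them to the intermediate valley has interior elements, let $C$ be its interior. Otherwise let $C$ consist of that valley. In both cases $C$ is a nonempty chain with exactly two neighbours, each a peak or a valley. We call $C$ together with these neighbours a \emph{window}. Any $4h$ consecutive elements include two peaks, so there are $\lfloor n/(4h)\rfloor$ disjoint windows.

Condition on the values of $f$ and $g$ outside one window. Raising a peak or lowering a valley preserves admissibility. Hence, with probability at least $m^{-4}$, both maps take their largest allowed value at each neighbour which is a peak and their smallest at each neighbour which is a valley.

Given this event, the restriction of $(f,g)$ to $C$ is, up to a translation, a uniform pair of type I for $C$ with some parameter $m'\leq m$. By~\eqref{eq:chain}, it has a spanning component with probability at least $m^{-2}$. If $e=0$, that component lies in a spanning component of the fence.

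The same is true if $e=1$. Indeed, the top of $C$ then has $U=m-1$, so it is joined to the adjacent peak, where $(U,V)=(m,m-1)$. The bottom of $C$ either has $V=0$, or has $V=1$ and is joined to the adjacent valley, where $(U,V)=(1,0)$.

Thus each window produces a spanning component with probability at least $m^{-6}$, whatever the values outside it. The theorem follows from~\eqref{eq:spanning}. \qed

\subsection{Proof of Theorem~\ref{thm:fences}}

All estimates below are for $n\to\infty$, uniformly over the words with $h\leq n^{1/100}$. Write
\[
\Omega_w(s)=\sum_{k=1}^na_ks^k=a_n\prod_{k=1}^n(s-s_k).
\]
By Theorem~\ref{thm:disc}, $|s_k|\leq R:=n^{0.04}$ for large $n$. Let $\gamma$ be the mean of the $s_k$, and put $y_k=s_k-\gamma$ and $q=\sum_ky_k^2$. The numbers $\gamma$ and $q$ are real, with $|\gamma|\leq R$, $|y_k|\leq2R$ and $|q|\leq4nR^2$.

\begin{lemma}
\label{lem:bulk}
Let $n$ be large, $|\sigma|\leq2\sqrt n$ and $\varphi=\arg(\sigma+\pi i)\in(0,\pi)$. Then $G(\sigma)$ is a positive multiple of $\cos(N\varphi+\pi\gamma)+E$, where $|E|<\frac12$.
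\end{lemma}

\begin{proof}
Put $\omega_j=\sigma+(2j+1)\pi i$. We have $1/(1+e^{-\sigma})=\frac12+\sum_{j\in\Z}1/\omega_j$, with symmetric summation. Applying $\Omega_w(-d/d\sigma)$, which has no constant term, gives
\[
G(\sigma)=2\,\mathrm{Re}\sum_{j\geq0}\hOmega(\omega_j),\qquad\hOmega(\omega)=\sum_{k=1}^n\frac{a_k\,k!}{\omega^{k+1}}=\frac1\omega\int_0^\infty\Omega_w(x/\omega)e^{-x}\,dx.
\]

We first estimate $\hOmega(\omega)$ for $0<|\omega|\leq M:=n^{0.55}$. A translation of $x$ gives
\[
\hOmega(\omega)=a_n\,\omega^{-N}e^{-\gamma\omega}\int_{-\gamma\omega}^{\infty}\prod_k(x-y_k\omega)\,e^{-x}\,dx,
\]
where we integrate along the segment $[-\gamma\omega,0]$ and then along the positive axis. With $c=2RM=2n^{0.59}$, the product is at most $(|x|+c)^n$ in modulus.

The segment contributes at most $c(2c)^ne^c$. By the Chernoff bound for the Gamma distribution, the positive $x$ with $|x-n|>n^{0.8}$ contribute at most $n!\,e^{c-n^{0.6}/10}$. Both quantities are negligible compared with
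\[
n!\,\big|e^{-q\omega^2/(2n^2)}\big|\geq n!\,e^{-2n^{0.18}}.
\]
For $|x-n|\leq n^{0.8}$, we use $\sum_ky_k=0$ to write
\[
\sum_k\log\left(1-\frac{y_k\omega}x\right)=-\frac{q\omega^2}{2x^2}+O\!\left(\frac{c^3}{n^2}\right)=-\frac{q\omega^2}{2n^2}+O(n^{-0.02}).
\]
Therefore
\begin{equation}
\label{eq:hat}
\hOmega(\omega)=(1+o(1))\,a_n\,n!\,\omega^{-N}\exp\left(-\gamma\omega-\frac{q\omega^2}{2n^2}\right).
\end{equation}
As $q\sigma/n^2=o(1)$, the argument of $\hOmega(\omega_0)$ is $-N\varphi-\pi\gamma+o(1)$.

Next let $j\geq1$ with $|\omega_j|\leq M$, and set $t=4\pi^2j(j+1)/(5n)\leq n^{0.1}$. We have $|\omega_0|^2\leq5n$, so $|\omega_j/\omega_0|^2\geq1+t$. Also $\mathrm{Re}\,\omega_j^2=\mathrm{Re}\,\omega_0^2-5nt$. For large $n$, $e^{10R^2t}\leq(1+t)^{N/6}$, and~\eqref{eq:hat} yields
\[
\left|\frac{\hOmega(\omega_j)}{\hOmega(\omega_0)}\right|\leq(1+o(1))(1+t)^{-N/3}\leq(1+o(1))\frac{3}{Nt}\leq\frac{0.4}{j(j+1)}.
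\]
These ratios sum to at most $0.4$.

Finally, $|a_k|\leq a_n\binom nkR^{n-k}$, so for $|\omega|>M$ we have
\[
|\hOmega(\omega)|\leq a_n\,n!\,M^{-N}e^{RM}\,\frac{M^2}{|\omega|^2}.
\]
By~\eqref{eq:hat}, the sum of $|\hOmega(\omega_j)/\hOmega(\omega_0)|$ over the remaining $j$ is at most
\[
\big(\sqrt{5n}/M\big)^Ne^{O(n^{0.59})}=o(1).\qedhere
\]
\end{proof}

We now build the test points. Let $L=\lfloor\frac23\sqrt n\rfloor$, and for $L<\ell<N-L$ put
\[
\sigma_\ell=\pi\cot\frac{(\ell-\gamma)\pi}N.
\]
This sequence is decreasing, and $|\sigma_\ell|\leq N/(L+1-R)\leq2\sqrt n$. By Lemma~\ref{lem:bulk}, $\sigma_\ell$ is a test point of index $\ell$.

We check~\eqref{eq:hutchinson} for $A=\Omega_w$ and $1\leq\ell\leq L$, and for $A=\bOmega_w$ and $h\leq\ell\leq L$. If $\ell\leq n^{0.1}$, it follows from Theorem~\ref{thm:logconcave}, since $\lfloor n/(4h)\rfloor\,n^{-0.6}\to\infty$. If $n^{0.1}<\ell\leq L$, we use that the zeros of $A$ are the $s_k$ or the $-s_k$:
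\[
\frac{A(\ell-1)A(\ell+1)}{A(\ell)^2}=\prod_k\left(1-\frac1{(\ell\mp s_k)^2}\right)=e^{-(1+o(1))n/\ell^2}\leq e^{-9/4+o(1)}<\frac14.
\]
So Lemma~\ref{lem:dominant} provides test points of indices $1,\ldots,L$ and $N-L,\ldots,N-h$, each family being decreasing.

It remains to compare the three families. With $\mu=L-\gamma$, we use $\sum_ky_k=0$ again:
\[
\tau_L(\Omega_w)=\log2+\sum_k\log\left(1+\frac1{\mu-y_k}\right)=\log2+\frac n\mu-\frac n{2\mu^2}+O\!\left(\frac{nR^2}{\mu^3}\right).
\]
The error term is $o(1)$, while
\[
\sigma_{L+1}<\frac N{\mu+1}=\frac n\mu-\frac n{\mu^2}+o(1).
\]
Hence $\tau_L(\Omega_w)>\sigma_{L+1}$. The same computation with the zeros $-s_k$ gives $\sigma_{N-L-1}>-\tau_L(\bOmega_w)$. We have found test points of indices $1,\ldots,N-h$ in decreasing order, which proves Theorem~\ref{thm:fences}. \qed

\section{A conjecture on fences with long chains}
\label{sec:conjecture}

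We have not made $n_0$ explicit or optimized the exponent $1/100$. Our method does need some bound on the height. The polynomial $\Omega_w$ vanishes at $0,-1,\ldots,1-h$, whereas Lemma~\ref{lem:bulk} requires its zeros to be much smaller than $\sqrt n$. We nevertheless expect the conjecture of Neggers to hold for all fences.

\begin{conjecture}
For every word $w$, the polynomial $W_w$ has only real zeros.
\end{conjecture}

Beyond Theorems~\ref{thm:zigzag} and~\ref{thm:fences}, this is known when $w$ changes sign at most once, since the fence is then series-parallel~\cite{W92}. A proof will have to use that the labelling increases along the order, because the counterexamples of~\cite{B04a} are fences made of two long chains with a different labelling.

\begin{thebibliography}{99}

\bibitem{AJR20} A. Ayyer, M. Josuat-Verg\`es and S. Ramassamy. Extensions of partial cyclic orders and consecutive coordinate polytopes. \emph{Ann. H. Lebesgue} 3 (2020).

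\bibitem{B04a} P. Br\"and\'en. Counterexamples to the Neggers--Stanley conjecture. \emph{Electron. Res. Announc. Amer. Math. Soc.} 10 (2004).

\bibitem{B04b} P. Br\"and\'en. Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture. \emph{Electron. J. Combin.} 11(2) (2004).

\bibitem{B89} F. Brenti. Unimodal, log-concave and P\'olya frequency sequences in combinatorics. \emph{Mem. Amer. Math. Soc.} 81, no. 413 (1989).

\bibitem{CPP23} S. H. Chan, I. Pak and G. Panova. Effective poset inequalities. \emph{SIAM J. Discrete Math.} 37 (2023).

\bibitem{CZ16} H. Z. Q. Chen and P. B. Zhang. The unimodality of the Ehrhart $\delta$-polynomial of the chain polytope of the zig-zag poset. arXiv:1603.08283.

\bibitem{CS23} J. I. Coons and S. Sullivant. The $h^*$-polynomial of the order polytope of the zig-zag poset. \emph{Electron. J. Combin.} 30(2) (2023).

\bibitem{DDP84} D. E. Daykin, J. W. Daykin and M. S. Paterson. On log concavity for order-preserving maps of partial orders. \emph{Discrete Math.} 50 (1984).

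\bibitem{E03} N. D. Elkies. On the sums $\sum_{k=-\infty}^{\infty}(4k+1)^{-n}$. \emph{Amer. Math. Monthly} 110 (2003).

\bibitem{F22} L. Ferroni. On the Ehrhart polynomial of minimal matroids. \emph{Discrete Comput. Geom.} 68 (2022).

\bibitem{FMP25} L. Ferroni, A. H. Morales and G. Panova. Skew shapes, Ehrhart positivity and beyond. arXiv:2503.16403.

\bibitem{Fu26} H. Fu. Real-rootedness and ultra log-concavity of rank-two matroid Ehrhart $h^*$-polynomials. arXiv:2609.37439.

\bibitem{H26} P. C. Huang. Bernstein transfers and greedy records for fence and circular-fence order polynomials. arXiv:2607.22767.

\bibitem{H23} J. I. Hutchinson. On a remarkable class of entire functions. \emph{Trans. Amer. Math. Soc.} 25 (1923).

\bibitem{K26} Y. Kahane. Combinatorial interpretation of the coefficients of the order polynomial of fence posets. arXiv:2607.11225.

\bibitem{KMR18} K. Knauer, L. Mart\'inez-Sandoval and J. L. Ram\'irez Alfons\'in. On lattice path matroid polytopes: integer points and Ehrhart polynomial. \emph{Discrete Comput. Geom.} 60 (2018).

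\bibitem{N78} J. Neggers. Representations of finite partially ordered sets. \emph{J. Combin. Inform. System Sci.} 3 (1978).

\bibitem{PZ25} T. K. Petersen and Y. Zhuang. Zig-zag Eulerian polynomials. \emph{European J. Combin.} 124 (2025).

\bibitem{R18} S. Ramassamy. Extensions of partial cyclic orders, Euler numbers and multidimensional boustrophedons. \emph{Electron. J. Combin.} 25(1) (2018).

\bibitem{RS70} F. K. C. Rankin and H. P. F. Swinnerton-Dyer. On the zeros of Eisenstein series. \emph{Bull. London Math. Soc.} 2 (1970).

\bibitem{RW05} V. Reiner and V. Welker. On the Charney--Davis and Neggers--Stanley conjectures. \emph{J. Combin. Theory Ser. A} 109 (2005).

\bibitem{S12} R. P. Stanley. \emph{Enumerative Combinatorics, Volume 1}, second edition. Cambridge University Press, 2012.

\bibitem{S07} J. R. Stembridge. Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge. \emph{Trans. Amer. Math. Soc.} 359 (2007).

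\bibitem{W92} D. G. Wagner. Enumeration of functions from posets to chains. \emph{European J. Combin.} 13 (1992).

\end{thebibliography}

\end{document}
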